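\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{qu}{Question}

\begin{document}

\title[The optimal Jarn\'{i}k theorem on the parabola]
{The optimal Jarn\'{i}k convergence theorem on the parabola without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the convergence half of Jarn\'{i}k's theorem for Hausdorff $s$-measure holds on the parabola for every approximation function if and only if $s>2/3$. The range previously known was $s>11/13$. We also determine all admissible dimension functions and, for $1/2<s\le 2/3$, all exceptional approximation functions. The main tool is an asymptotic formula for the number of rational points of given denominator near the parabola, which rests on Heath-Brown's fourth moment bound for quadratic $L$-functions. In addition, we prove the Duffin--Schaeffer conjecture on the parabola for functions whose nonzero values exceed $q^{-1/7+\varepsilon}$, and we show that the optimal range for the circle is $s>1/2$.
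\end{abstract}
\maketitle

\section{Introduction}\label{s1}

For a function $\psi:\mathbb{N}\to[0,\infty)$ put
$$
\mathscr{S}_2(\psi):=\{(x,y)\in\mathbb{R}^2:\max(\|qx\|,\|qy\|)<\psi(q)\text{ for infinitely many }q\in\mathbb{N}\},
$$
where $\|x\|=\min_{n\in\mathbb{Z}}|x-n|$. Let $\mathcal{C}$ be a $C^3$ planar curve with non-vanishing curvature and let $s\in(\frac12,1]$. When $\psi$ is decreasing, theorems of Beresnevich, Dickinson and Velani \cite{BDV} and of Vaughan and Velani \cite{VV} show that the Hausdorff measure $\mathcal{H}^s(\mathscr{S}_2(\psi)\cap\mathcal{C})$ is zero or full according as the series
\begin{equation}\label{e1}
\sum_{q=1}^\infty\psi(q)^{s+1}q^{1-s}
\end{equation}
converges or diverges.

The problem is harder when $\psi$ is arbitrary. Convergence results for certain manifolds of higher dimension were obtained in \cite{BVVZ,Si}. The first curve to be treated was the parabola
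$$
\mathcal{P}:=\{(x,x^2):0\le x\le1\},
$$
for which Huang \cite{Hu} proved the convergence statement when $s>\frac{11}{13}$. He observed that conjectural square root cancellation in short character sums would give $s>\frac23$, and that his argument cannot go further. He also expected that any improvement of $\frac{11}{13}$ would require an improvement of Burgess's bound. A quantitative form of the case $s=1$ has since been given by Gravgaard and Kristensen \cite{GK}.

We obtain the range $s>\frac23$ unconditionally, and we show that the statement is false outside it.

\begin{thm}\label{t1}
Let $s\in(0,1]$.
\begin{enumerate}[\upshape(i)]
\item If $s>\frac23$, then $\mathcal{H}^s(\mathscr{S}_2(\psi)\cap\mathcal{P})=0$ for every $\psi$ for which \eqref{e1} converges.
\item If $s\le\frac23$, then there is a function $\psi$ for which \eqref{e1} converges and $\mathcal{H}^s(\mathscr{S}_2(\psi)\cap\mathcal{P})=\infty$.
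\end{enumerate}
\end{thm}

In particular, monotonicity cannot be removed from the theorem of Vaughan and Velani when $\frac12<s\le\frac23$.

The threshold can be located more precisely. By a \emph{dimension function} we mean a continuous increasing function $g:[0,\infty)\to[0,\infty)$ such that $g(0)=0$ and $g(t)/t$ is positive and non-increasing for $t>0$. We write $\mathcal{H}^g$ for the associated Hausdorff measure. Theorem \ref{t1} is the case $g(t)=t^s$ of the following result.

\begin{thm}\label{t2}
Let $g$ be a dimension function. If
\begin{equation}\label{e2}
\int_0^1g(t)\,t^{-5/3}\,dt<\infty,
\end{equation}
then $\mathcal{H}^g(\mathscr{S}_2(\psi)\cap\mathcal{P})=0$ for every $\psi$ satisfying
\begin{equation}\label{e3}
\sum_{q=1}^\infty q\psi(q)\,g\left(\frac{\psi(q)}q\right)<\infty.
\end{equation}
If \eqref{e2} fails, then there is a function $\psi$, supported on the squares, which satisfies \eqref{e3} and has $\mathcal{H}^g(\mathscr{S}_2(\psi)\cap\mathcal{P})=\infty$.
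\end{thm}

In the rest of the range $s>\frac12$ we can say exactly which functions $\psi$ are exceptional. Let $\phi$ be Euler's function and put
$$
\rho(n):=\sup_{k\in\mathbb{N}}\frac{\psi(kn^2)}{kn^2}.
$$

\begin{thm}\label{t3}
Let $s\in(\frac12,\frac23]$ and suppose that \eqref{e1} converges. Then
$$
\mathcal{H}^s(\mathscr{S}_2(\psi)\cap\mathcal{P})=
\begin{cases}
0&\text{if }\sum_{n}\phi(n)\rho(n)^s<\infty,\\
\infty&\text{if }\sum_{n}\phi(n)\rho(n)^s=\infty.
\end{cases}
$$
\end{thm}

We show in \S\ref{s6} that this fails at $s=\frac12$.

On the divergence side, Huang \cite{Hu} formulated a Duffin--Schaeffer conjecture for manifolds. For the parabola it asserts that $\mathscr{S}_2(\psi)$ contains almost every point of $\mathcal{P}$ whenever $\sum(\phi(q)\psi(q)/q)^2=\infty$. We do not prove the whole conjecture. We prove it, even without the factor $\phi(q)/q$, when the nonzero values of $\psi$ are not too small.

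\begin{thm}\label{t4}
Suppose that for some $\kappa\in(0,\frac17)$
$$
\sum_{q:\ \psi(q)\ge q^{-\kappa}}\psi(q)^2=\infty.
$$
Then almost every point of $\mathcal{P}$ lies in $\mathscr{S}_2(\psi)$.
\end{thm}

Suppose, for example, that $\psi$ is supported on a set $\mathcal{A}$ with $\sum_{q\in\mathcal{A}}q^{-2\kappa}<\infty$ for some $\kappa<\frac17$, such as the set of fourth powers. Then Theorems \ref{t1} and \ref{t4} show that $\mathscr{S}_2(\psi)\cap\mathcal{P}$ is null or full according as $\sum\psi(q)^2$ converges or diverges, with no further condition on $\psi$.

The threshold $\frac23$ depends on the curve. Huang \cite[Question 2]{Hu} asked whether the case $s=1$ of his theorem holds for the unit circle. Here too we find the optimal range of $s$.

\begin{thm}\label{t5}
Let $\mathcal{C}$ be an ellipse or a hyperbola with equation $F(x,y)=\lambda$, where $\lambda\in\mathbb{R}$ and $F\in\mathbb{Q}[x,y]$ is a quadratic polynomial whose part of degree two is irreducible over $\mathbb{Q}$. If $s\in(\frac12,1]$ and \eqref{e1} converges, then $\mathcal{H}^s(\mathscr{S}_2(\psi)\cap\mathcal{C})=0$. For the unit circle this implication fails for every $s\in(0,\frac12]$.
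\end{thm}

Our results on the parabola depend on the counting function
$$
A(q,\delta):=\#\{1\le a\le q:\|a^2/q\|<\delta\}.
$$
Let $r(q)$ denote the largest integer whose square divides $q$. There are exactly $r(q)$ integers $1\le a\le q$ with $q\mid a^2$, and they correspond to rational points lying on $\mathcal{P}$. It is shown in \cite{Hu} that
$$
A(q,\delta)\ll\delta q+r(q)^{1+\varepsilon}+\delta^{1/2}q^{11/16+\varepsilon}.
$$
Huang and Li \cite{HL} later proved that $A(q,\delta)=2\delta q+O(q^{1/2+\varepsilon})$ for $\delta<\frac12$, and that $A(q,\delta)\ll\delta q\,\tau(q)\log 2q+r(q)^{1+\varepsilon}$, where $\tau$ is the divisor function. None of these estimates gives the order of magnitude $\delta q$ when $\delta<q^{-5/8}$, and a criterion such as \eqref{e1} leaves no room for an unbounded factor. We prove the following.

\begin{thm}\label{t6}
There is a function $R:\mathbb{N}\to[1,\infty)$, satisfying
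\begin{equation}\label{e4}
\sum_{q\le Q}R(q)^2\ll_\varepsilon Q^{1+\varepsilon}\qquad\text{for all }\varepsilon>0,
\end{equation}
such that for all $q\in\mathbb{N}$ and all $\delta\in(0,\frac12]$
$$
A(q,\delta)=2\delta q+r(q)+O\left((\delta q)^{3/4}R(q)^{1/4}+R(q)\right),
$$
with an absolute implied constant.
\end{thm}

The essential point is that $R(q)$ does not depend on $\delta$. It can therefore be averaged over $q$ however irregular $\psi$ may be, and no strong bound for an individual character sum is needed.

Theorem \ref{t6} is proved in \S\ref{s2}, Theorems \ref{t2} and \ref{t3} in \S\ref{s3}, Theorem \ref{t4} in \S\ref{s4} and Theorem \ref{t5} in \S\ref{s5}. Some comments and open problems are collected in \S\ref{s6}. We write $e(x)=e^{2\pi ix}$, and $|E|$ for the Lebesgue measure of a set $E\subset\mathbb{R}$.

\section{The proof of Theorem \ref{t6}}\label{s2}

We use the following result of Heath-Brown \cite[Theorem 2]{HB}.

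\begin{lem}\label{l1}
For $Q\ge1$, $t\in\mathbb{R}$ and $\varepsilon>0$,
$$
\sum_\chi|L(\tfrac12+it,\chi)|^4\ll_\varepsilon\big(Q(1+|t|)\big)^{1+\varepsilon},
$$
where $\chi$ runs over the real primitive characters of conductor at most $Q$.
\end{lem}

We include the trivial character, of conductor $1$. For it the estimate is the convexity bound for $\zeta$.

Let $\nu_q(h)$ be the number of solutions of $a^2\equiv h\pmod q$, and put
$$
B(H):=\sum_{0<|h|<H}\nu_q(h),\qquad Z_q(z):=\sum_{h\ne0}\frac{\nu_q(h)}{|h|^z}\quad(\Re z>1).
$$
Since $\nu_q(0)=r(q)$, we have
\begin{equation}\label{e5}
A(q,\delta)=r(q)+B(\delta q)\qquad(0<\delta\le\tfrac12).
\end{equation}
Let $X(q)$ be the set of real primitive characters whose conductor divides $q$. There are at most two of any given conductor, so $\#X(q)\le2\tau(q)$.

\begin{lem}\label{l2}
The function $Z_q$ continues meromorphically to $\mathbb{C}$. Its only pole is a simple pole at $z=1$ with residue $2$, and
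$$
|Z_q(\tfrac12+it)|\le2\tau(q)^3\sum_{\chi\in X(q)}|L(\tfrac12+it,\chi)|.
$$
\end{lem}

\begin{proof}
Write $q=dm$. The integers $h$ with $(h,q)=d$ are those of the form $dn$ with $(n,m)=1$, and $n\mapsto\nu_q(dn)$ is a function on $(\mathbb{Z}/m\mathbb{Z})^*$. Every unit modulo $m$ lifts to a unit $u$ modulo $q$, and the substitution $a\mapsto ua$ shows that $\nu_q(dnu^2)=\nu_q(dn)$. Hence only real characters occur in the expansion of this function:
$$
\nu_q(dn)=\sum_{\substack{\chi\bmod m\\ \chi\text{ real}}}c(d,\chi)\chi(n),\qquad
c(d,\chi)=\frac1{\phi(m)}\sum_{n\bmod m}\nu_q(dn)\chi(n).
$$
There are $m\,r(d)$ residues $a$ modulo $q$ with $d\mid a^2$. Therefore
\begin{equation}\label{e6}
|c(d,\chi)|\le\frac{m\,r(d)}{\phi(m)}\le d^{1/2}\tau(q).
\end{equation}
Sorting $h$ according to $(h,q)$, we obtain
\begin{equation}\label{e7}
Z_q(z)=\sum_{dm=q}d^{-z}\sum_{\substack{\chi\bmod m\\ \chi\text{ real}}}c(d,\chi)(1+\chi(-1))L(z,\chi).
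\end{equation}
This gives the continuation. Only the principal characters $\chi_0$ produce a pole, and the residue is
$$
2\sum_{dm=q}\frac{c(d,\chi_0)\phi(m)}{dm}=\frac2q\sum_{h\bmod q}\nu_q(h)=2.
$$
If $\chi$ is induced by $\chi^*\in X(q)$, then $|L(\frac12+it,\chi)|\le\tau(q)|L(\frac12+it,\chi^*)|$. Each $\chi^*$ occurs at most once for each $d$, so the stated bound follows from \eqref{e6} and \eqref{e7}.
\end{proof}

Define
$$
\Lambda(q):=1+\int_{-\infty}^\infty|Z_q(\tfrac12+it)|\frac{dt}{1+t^2},\qquad R(q):=\Lambda(q)^2.
$$
A character of conductor $f_\chi$ belongs to $X(q)$ for at most $Q/f_\chi$ integers $q\le Q$. We apply Lemma \ref{l2}, H\"older's inequality and the divisor bound, and then Lemma \ref{l1} on dyadic ranges of $f_\chi$. This gives
$$
\sum_{q\le Q}|Z_q(\tfrac12+it)|^4\ll Q^{\varepsilon}\sum_{f_\chi\le Q}\frac Q{f_\chi}|L(\tfrac12+it,\chi)|^4\ll Q^{1+2\varepsilon}(1+|t|)^{1+\varepsilon}.
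$$
By Minkowski's integral inequality, for small $\varepsilon$,
$$
\Big(\sum_{q\le Q}\Lambda(q)^4\Big)^{1/4}\ll Q^{(1+2\varepsilon)/4}\Big(1+\int_{-\infty}^\infty\frac{(1+|t|)^{(1+\varepsilon)/4}}{1+t^2}\,dt\Big)\ll Q^{(1+2\varepsilon)/4}.
$$
This proves \eqref{e4}.

For $H>0$, Mellin inversion gives
$$
\int_0^HB(u)\,du=\sum_{0<|h|<H}\nu_q(h)(H-|h|)=\frac1{2\pi i}\int_{\Re z=2}Z_q(z)\frac{H^{z+1}}{z(z+1)}\,dz.
$$
By \eqref{e7} and the convexity bound we may move the contour to $\Re z=\frac12$. Thus
$$
\int_0^HB(u)\,du=H^2+O\left(H^{3/2}R(q)^{1/2}\right).
$$
Let $0<Y\le H$. As $B$ is non-decreasing, $B(H)$ lies between the averages of $B$ over $[H-Y,H]$ and $[H,H+Y]$. Hence
$$
B(H)=2H+O\left(Y+H^{3/2}R(q)^{1/2}Y^{-1}\right).
$$
If $H\ge R(q)$, we take $Y=H^{3/4}R(q)^{1/4}$ and find that $B(H)=2H+O(Y)$. If $H<R(q)$, then $0\le B(H)\le B(R(q))\ll R(q)$. In view of \eqref{e5}, this proves Theorem \ref{t6}.

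We record two consequences, valid for all $q\in\mathbb{N}$ and all $\delta>0$:
\begin{equation}\label{e8}
A(q,\delta)-r(q)\ll\delta q+R(q),\qquad R(q)\ll q^{1/2+\varepsilon}.
\end{equation}
The first is trivial when $\delta>\frac12$, and the second follows from \eqref{e4}.

\section{The proofs of Theorems \ref{t2} and \ref{t3}}\label{s3}

A dimension function satisfies $g(Ct)\le Cg(t)$ for $C\ge1$, and the map $x\mapsto(x,x^2)$ is bi-Lipschitz on $[0,1]$. We may therefore work with
$$
W(\psi):=\{x\in[0,1]:(x,x^2)\in\mathscr{S}_2(\psi)\}.
$$
Throughout this section $\psi$ satisfies \eqref{e3}. Since $g(t)\gg\min(t,1)$, this implies that $\psi(q)\to0$.

We start from the covering used in \cite{Hu}. Let $x\in[0,1]$, $\delta\le1$ and $a,b\in\mathbb{Z}$ satisfy
\begin{equation}\label{e9}
|qx-a|<\delta,\qquad|qx^2-b|<\delta.
\end{equation}
Then
\begin{equation}\label{e10}
0\le a\le q,\qquad|a^2/q-b|<3\delta.
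\end{equation}
Let $W_0$ be the set of $x\in[0,1]$ such that, for infinitely many $q$, the system \eqref{e9} with $\delta=\psi(q)$ has a solution with $a^2=qb$. Define $W_1$ in the same way with $a^2\ne qb$. Then $W(\psi)=W_0\cup W_1$.

We shall use several times the inequality
\begin{equation}\label{e11}
Xg\left(\frac{\psi(q)}q\right)\le q\psi(q)\,g\left(\frac{\psi(q)}q\right)+Xg\left(\frac X{q^2}\right)\qquad(X>0),
\end{equation}
which follows on separating the cases $X\le q\psi(q)$ and $X>q\psi(q)$.

\begin{lem}\label{l3}
If $g(t)\ll t^s$ on $[0,1]$ for some $s\in(\frac12,1]$, then $\mathcal{H}^g(W_1)=0$.
\end{lem}

\begin{proof}
Let $q$ be large and $\psi(q)>0$. By \eqref{e10}, a solution with $a^2\ne qb$ has $0<\|a^2/q\|<3\psi(q)$. By \eqref{e8} there are $O(q\psi(q)+R(q))$ such $a$, and each confines $x$ to an interval of length $2\psi(q)/q$. By the Hausdorff--Cantelli lemma it is enough to show that
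$$
\sum_q\big(q\psi(q)+R(q)\big)\,g\left(\frac{\psi(q)}q\right)<\infty.
$$
By \eqref{e3} and \eqref{e11} this reduces to the convergence of $\sum_qR(q)g(R(q)/q^2)$. For large $q$ the terms of this series are
$$
\ll R(q)^{1+s}q^{-2s}\le R(q)^2q^{-2s}.
$$
Since $2s>1$, convergence follows from \eqref{e4}.
\end{proof}

The set $W_0$ belongs to the one-dimensional theory. For $\theta:\mathbb{N}\to[0,\infty)$, let $K(\theta)$ be the set of $x\in[0,1]$ such that $|x-c/n|<\theta(n)$ for infinitely many reduced fractions $c/n\in[0,1]$.

\begin{lem}\label{l4}
We have $K(\rho/2)\subset W_0\subset K(\rho)\cup\mathbb{Q}$.
\end{lem}

\begin{proof}
Suppose that $x$ and $c/n$ lie in $[0,1]$ and $|x-c/n|<\rho(n)/2$. As $\psi(q)\to0$, there is a multiple $q$ of $n^2$ with $\rho(n)=\psi(q)/q$. Then $a=qc/n$ and $b=qc^2/n^2$ satisfy $a^2=qb$ and \eqref{e9} with $\delta=\psi(q)$. Since $q\ge n^2$, the first inclusion follows.

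Conversely, take a solution with $a^2=qb$ and write $a/q=c/n$ in lowest terms. Then $b/q=c^2/n^2$, so $n^2\mid q$ and $|x-c/n|<\psi(q)/q\le\rho(n)$. If $x\in W_0$ is irrational, infinitely many different fractions arise in this way, because $\psi(q)/q\to0$.
\end{proof}

The next lemma is the theorem of Koukoulopoulos and Maynard \cite{KM}, combined with the mass transference principle of Beresnevich and Velani \cite{BV}. For decreasing $\theta$ it goes back to Jarn\'{i}k.

\begin{lem}\label{l5}
Let $g$ be a dimension function and let $\theta(n)\to0$. Then $\mathcal{H}^g(K(\theta))$ equals $0$ or $\mathcal{H}^g([0,1])$ according as $\sum_n\phi(n)g(\theta(n))$ converges or diverges.
\end{lem}

Theorem \ref{t3} follows at once from Lemmas \ref{l3}, \ref{l4} and \ref{l5} with $g(t)=t^s$.

\begin{proof}[Proof of Theorem \ref{t2}]
The substitution $t=w^{-3}$ shows that \eqref{e2} is equivalent to
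\begin{equation}\label{e12}
\int_1^\infty wg(w^{-3})\,dw<\infty.
\end{equation}
Suppose first that this holds. Restricting the integral in \eqref{e2} to $[t,2t]$, we see that $g(t)\ll t^{2/3}$ on $[0,1]$. Hence $\mathcal{H}^g(W_1)=0$ by Lemma \ref{l3}.

Each $q$ contributes at most $r(q)+1$ intervals of length $2\psi(q)/q$ to the natural cover of $W_0$. By \eqref{e3} and \eqref{e11}, it therefore remains to prove that $\sum_qr(q)g(r(q)/q^2)$ converges. Write $q=kn^2$ with $n=r(q)$. For each $k\ge1$,
\begin{align*}
\sum_{n\ge1}ng(k^{-2}n^{-3})&\le g(k^{-2})+2\int_1^\infty vg(k^{-2}v^{-3})\,dv\\
&=g(k^{-2})+2k^{-4/3}\int_{k^{2/3}}^\infty wg(w^{-3})\,dw\ll k^{-4/3}.
\end{align*}
This is summable over $k$, so $\mathcal{H}^g(W_0)=0$.

Now suppose that \eqref{e12} fails. Then $\sum_nng(n^{-3})=\infty$. Also $g(t)/t\to\infty$ as $t\to0$, so $\mathcal{H}^g([0,1])=\infty$. Put $S_0=1$ and define recursively
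$$
\theta(n)=S_{n-1}^{-2}\,n^{-3},\qquad S_n=S_{n-1}+ng(\theta(n)).
$$
If $S_n$ were bounded, we would have $g(\theta(n))\gg g(n^{-3})$, which forces $S_n\to\infty$. Thus $S_n\to\infty$, that is, $\sum_nng(\theta(n))=\infty$. Since $\theta$ is decreasing, partial summation gives
$$
\sum_n\phi(n)g(\theta(n))=\infty.
$$
For $n\ge2$ we also have $ng(\theta(n))\le2(n-1)g(\theta(n-1))\le2S_{n-1}$, and so $S_n\le3S_{n-1}$.

Let $\psi(n^2)=n^2\theta(n)$, and let $\psi$ vanish off the squares. Then \eqref{e3} holds, because
$$
\sum_{n\ge2}n^4\theta(n)g(\theta(n))=\sum_{n\ge2}\frac{S_n-S_{n-1}}{S_{n-1}^2}\le3\sum_{n\ge2}\left(\frac1{S_{n-1}}-\frac1{S_n}\right)<\infty.
$$
On the other hand $\rho=\theta$, so Lemmas \ref{l4} and \ref{l5} give $\mathcal{H}^g(W_0)=\infty$.
\end{proof}

\section{The proof of Theorem \ref{t4}}\label{s4}

We use the second moment method. As in Gallagher's theorem for the plane \cite{Ga}, we keep only primitive integer vectors. Overlaps are estimated through the decay of a Fourier transform, a device used for related problems in \cite{CY,PZ,PVZZ}. That decay does not suffice when two denominators nearly satisfy a linear relation with small coefficients, and such pairs are handled by Theorem \ref{t6}.

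We first reduce the problem to one of positive measure. Denote the function in the theorem by $\psi_0$. Put $\psi(q)=\eta_q\min(\psi_0(q),1)$ if $q$ is large and $\psi_0(q)\ge q^{-\kappa}$, and $\psi(q)=0$ otherwise. If $\eta_q\to0$ slowly enough, then $\sum\psi(q)^2=\infty$ and
\begin{equation}\label{e13}
q^{-1/7}\le\psi(q)\le\tfrac16\qquad\text{on the support $\mathcal{A}$ of }\psi.
\end{equation}
The set
$$
V:=\{x\in\mathbb{R}:(x,x^2)\in\mathscr{S}_2(C\psi)\text{ for some }C\in\mathbb{N}\}
$$
satisfies $V+1=V$ and $2V\subset V$. The doubling map on $\mathbb{R}/\mathbb{Z}$ is measure preserving and ergodic, so $V$ is null or full. Moreover
$$
W(\psi)\subset V\cap[0,1]\subset W(\psi_0).
$$
It is therefore enough to prove that $|W(\psi)|>0$.

Put $R_1(t):=r(t)+R(t)$. By \eqref{e4} and the bound $\sum_{t\le T}r(t)^2\le\sum_{n\le\sqrt T}n^2\cdot T/n^2$, we have
\begin{equation}\label{e14}
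\sum_{t\le T}R_1(t)^2\ll T^{3/2}.
\end{equation}
It follows from \eqref{e8} and \eqref{e10} that, for all $t\in\mathbb{N}$ and $\beta>0$,
\begin{equation}\label{e15}
|\{x\in[0,1]:\max(\|tx\|,\|tx^2\|)<\beta\}|\ll\beta^2+\beta R_1(t)/t.
\end{equation}

For $q\in\mathcal{A}$, let $E_q$ be the set of $x\in[0,1]$ for which \eqref{e9}, with $\delta=\psi(q)$, has a solution with $\gcd(q,a,b)=1$.

\begin{lem}\label{l6}
We have $|E_q|\asymp\psi(q)^2$ for all large $q\in\mathcal{A}$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{e15} and \eqref{e13}, as $R_1(q)\ll q^{1/2+\varepsilon}$. For the lower bound put $\beta=\psi(q)/3$. By M\"obius inversion and Theorem \ref{t6}, the number of pairs $(a,b)$ with $1\le a\le q$, $|a^2/q-b|<\beta$ and $\gcd(q,a,b)=1$ is
$$
\sum_{d\mid q}\mu(d)A\left(\frac qd,\frac\beta d\right)=2\beta q\prod_{p\mid q}(1-p^{-2})+O\left(q^{1/2+\varepsilon}+(\beta q)^{3/4}q^{1/8+\varepsilon}\right).
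$$
This is $\gg\beta q$, since $\beta q\gg q^{6/7}$. For each such pair, $E_q$ contains the interval $((a-\beta)/q,\,a/q]$, and these intervals are disjoint.
\end{proof}

\begin{lem}\label{l7}
Let $q_1,q_2\in\mathcal{A}$ be distinct, with $E_{q_1}\cap E_{q_2}\ne\emptyset$. After interchanging $q_1$ and $q_2$ if necessary, there are integers $u_1,u_2$ with $|u_1|\le|u_2|$ and $t:=u_1q_1+u_2q_2\ge1$ such that
$$
|E_{q_1}\cap E_{q_2}|\ll\psi(q_1)^2\psi(q_2)^2+\psi(q_1)^2\frac{R_1(t)^2}{t^2u_2^2}.
$$
\end{lem}

\begin{proof}
Put $\delta_i=\psi(q_i)$, $J_i=1/\delta_i$ and $M=\max(q_1J_1,q_2J_2)$. Let
$$
\Omega=\{\mathbf{j}\in\mathbb{Z}^2:|j_1|\le J_1/2,\ |j_2|\le J_2/2\},\qquad\ell(\mathbf{j})=j_1q_1+j_2q_2.
$$

We claim that $\ell(\mathbf{j})\ne0$ for every nonzero $\mathbf{j}\in\Omega$. Take $x\in E_{q_1}\cap E_{q_2}$, with associated primitive vectors $(q_i,a_i,b_i)$. If $\ell(\mathbf{j})=0$, then by \eqref{e9} the integers $j_1a_1+j_2a_2$ and $j_1b_1+j_2b_2$ have modulus less than $|j_1|\delta_1+|j_2|\delta_2\le1$, and so they vanish. The two primitive vectors are then proportional, hence equal. This contradicts $q_1\ne q_2$ and proves the claim.

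Let $\mathbf{u}=(u_1,u_2)$ minimise $|\ell|$ on $\Omega\setminus\{\mathbf{0}\}$. Then $\mathbf{u}$ is primitive. We choose its sign and the labelling so that $t=\ell(\mathbf{u})\ge1$ and $|u_1|\le|u_2|$.

Fix a smooth even function $\omega\ge0$, supported in $[-\frac16,\frac16]$, with $\widehat\omega\ge0$ and $\widehat\omega(0)=1$. Then $\widehat\omega\ge\frac12$ on $[-1,1]$. By Poisson summation,
$$
\sum_{j\in\mathbb{Z}}\omega(j/J)e(jy)=J\sum_{n\in\mathbb{Z}}\widehat\omega(J(y+n)).
$$
This is non-negative, and it is at least $J/2$ when $\|y\|\le1/J$. We apply this with $J=J_i$ to $y=q_ix$ and $y=q_ix^2$, for $i=1,2$, and obtain
\begin{equation}\label{e16}
|E_{q_1}\cap E_{q_2}|\le16\,\delta_1^2\delta_2^2\sum_{\mathbf{j},\mathbf{k}\in\Omega}w(\mathbf{j})w(\mathbf{k})\int_0^1e\big(\ell(\mathbf{j})x+\ell(\mathbf{k})x^2\big)\,dx,
\end{equation}
where $w(\mathbf{j})=\omega(j_1/J_1)\omega(j_2/J_2)$. Write the sum as $\Sigma_0+\Sigma_1$, where $\Sigma_0$ consists of the terms in which both $\mathbf{j}$ and $\mathbf{k}$ lie in $\mathbb{Z}\mathbf{u}$.

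Consider the terms of $\Sigma_1$ with
$$
T/2<\max(|\ell(\mathbf{j})|,|\ell(\mathbf{k})|)\le T,
$$
where $T$ is a power of $2$ with $1\le T\le2M$. Each integral is $O(T^{-1/2})$. This follows from the first derivative test if $|\ell(\mathbf{j})|\ge4|\ell(\mathbf{k})|$, and from the second derivative test otherwise. The convex region
$$
\{\mathbf{y}\in\mathbb{R}^2:|y_1|\le J_1/2,\ |y_2|\le J_2/2,\ |\ell(\mathbf{y})|\le T\}
$$
has area at most $2TJ_1J_2/M$. If there is any term of the present kind, the region contains $\mathbf{0}$, $\mathbf{j}$, $\mathbf{k}$ and, by minimality, $\mathbf{u}$. Its lattice points are then not collinear, so by Pick's formula their number is $O(TJ_1J_2/M)$. Hence
$$
\Sigma_1\ll\sum_T\left(\frac{TJ_1J_2}M\right)^2T^{-1/2}\ll\frac{(J_1J_2)^2}{M^{1/2}}\le1.
$$
In the last step we used $J_i^8\le q_iJ_i\le M$, which follows from \eqref{e13}.

Next, we have
$$
\Sigma_0=\int_0^1G(tx)G(tx^2)\,dx,\qquad G(y):=\sum_{h\in\mathbb{Z}}w(h\mathbf{u})e(hy).
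$$
Let $U=1/\max(\delta_1|u_1|,\delta_2|u_2|)$, so that $U\ge2$. Then $w(h\mathbf{u})=\omega_1(h/U)$, where $\omega_1(z)=\omega(z)\omega(\alpha z)$ for some $\alpha\in[0,1]$. The support and the derivatives of $\omega_1$ are bounded uniformly in $\alpha$. Poisson summation therefore gives $G(y)\ll U(1+U\|y\|)^{-3}$, whence
$$
G(tx)G(tx^2)\ll U^2\big(1+U\max(\|tx\|,\|tx^2\|)\big)^{-3}.
$$
Applying \eqref{e15} with $\beta=2^l/U$ for $l\ge0$, we find that
$$
\Sigma_0\ll U^2\sum_{l\ge0}8^{-l}\left(\frac{4^l}{U^2}+\frac{2^lR_1(t)}{Ut}\right)\ll1+\frac{UR_1(t)}t\ll1+\frac{U^2R_1(t)^2}{t^2}.
$$
Since $\delta_2U\le1/|u_2|$, the lemma follows from \eqref{e16}.
\end{proof}

We now sum over pairs. The quadruple $(q_1,t,u_1,u_2)$ determines $q_2$. Given $q_1$, $t$ and $u_2$, the integer $u_1$ satisfies
$$
u_1q_1\equiv t\pmod{u_2},\qquad|u_1|\le|u_2|.
$$
There is no solution unless $\gcd(q_1,u_2)\mid t$, and in that case there are at most $3\gcd(q_1,u_2)\le3\gcd(t,u_2)$ solutions. By \eqref{e14},
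$$
\sum_{t\ge1}\frac{R_1(t)^2}{t^2}\sum_{u\ne0}\frac{\gcd(t,u)}{u^2}\ll\sum_{t\ge1}\frac{\tau(t)R_1(t)^2}{t^2}<\infty.
$$
Write $\Psi(N)=\sum_{q\le N}\psi(q)^2$, so that $\Psi(N)\to\infty$. For large $N$, Lemmas \ref{l6} and \ref{l7} now give
$$
\sum_{q_1,q_2\le N}|E_{q_1}\cap E_{q_2}|\ll\Psi(N)^2+\Psi(N)\ll\Big(\sum_{q\le N}|E_q|\Big)^2,
$$
where the sums run over $\mathcal{A}$. By the divergence Borel--Cantelli lemma \cite[Lemma 2.3]{Ha}, the set $\limsup E_q$ has positive measure. It is contained in $W(\psi)$, and Theorem \ref{t4} follows.

\section{The proof of Theorem \ref{t5}}\label{s5}

As in the treatment of rational quadrics in \cite{BDV}, we count values of a binary quadratic form in a short interval. The following special case of Shiu's theorem \cite{Sh} allows us to do so for each denominator separately.

\begin{lem}\label{l8}
Let $f$ be multiplicative with $0\le f\le\tau$, and let $\varepsilon\in(0,\frac12)$. For $X\ge2$ and $X^\varepsilon<Y\le X$,
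$$
\sum_{X-Y<n\le X}f(n)\ll_\varepsilon\frac Y{\log X}\exp\Big(\sum_{p\le X}\frac{f(p)}p\Big).
$$
\end{lem}

Let $\Phi$ be an invertible affine map of $\mathbb{R}^2$ whose coefficients are rational with common denominator $N$. Then $\Phi(\mathscr{S}_2(\psi))\subset\mathscr{S}_2(\psi')$, where $\psi'(Nq)=C\psi(q)$ for a constant $C=C(\Phi)$ and $\psi'$ vanishes off the multiples of $N$. The convergence of \eqref{e1} passes from $\psi$ to $\psi'$. After completing squares, we may thus assume that $\mathcal{C}$ has the equation
$$
x^2-Dy^2=\lambda,
$$
where $D\ne1$ is a squarefree integer and $\lambda\ne0$. It is enough to treat a compact arc $\Gamma\subset\mathcal{C}$, and implied constants may depend on $\Gamma$.

Let $q$ be large, let $\delta\le1$, and let $(a,b)\in\mathbb{Z}^2$ lie within $\delta$ of $q\Gamma$ in the supremum norm. Then $a,b\ll q$ and
$$
|a^2-Db^2|=|\lambda|q^2+O(\delta q).
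$$
In particular, both of the numbers $a\pm b\sqrt D$ have modulus $\asymp q$. If two such numbers $a+b\sqrt D$ generate the same ideal of $\mathbb{Q}(\sqrt D)$, their ratio is a unit with bounded conjugates. Hence each ideal arises from $O(1)$ pairs $(a,b)$.

The number $f(n)$ of ideals of norm $n$ is multiplicative, with $0\le f\le\tau$ and $\sum_{p\le X}f(p)/p=\log\log X+O(1)$. By Lemma \ref{l8}, the number of pairs $(a,b)$ is therefore $O(\delta q+q^{2\varepsilon})$. We take $\delta=\psi(q)$, which tends to $0$. By \eqref{e11},
$$
\sum_q\big(q\psi(q)+q^{2\varepsilon}\big)\left(\frac{\psi(q)}q\right)^s\ll\sum_q\psi(q)^{s+1}q^{1-s}+\sum_qq^{2\varepsilon(1+s)-2s}.
$$
This is finite when $s>\frac12$ and $\varepsilon$ is small. The Hausdorff--Cantelli lemma now gives the first assertion.

The second assertion is a standard consequence of Jarn\'{i}k's theorem. Let $s\le\frac12$ and $\psi(q)=q(q\log2q)^{-1/s}$. Then \eqref{e1} equals $\sum_qq^{1-1/s}(\log2q)^{-1-1/s}$, which converges. The map
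$$
z\mapsto\left(\frac{1-z^2}{1+z^2},\frac{2z}{1+z^2}\right)
$$
is bi-Lipschitz on $[0,1]$. It sends $c/n$ to a point of the unit circle with denominator $n^2+c^2\in[n^2,2n^2]$. It therefore maps $K(\theta)$ into $\mathscr{S}_2(\psi)$, where $\theta(n)=\eta(n^2\log2n)^{-1/s}$ and $\eta>0$ is a small constant. By Lemma \ref{l5} we have $\mathcal{H}^s(K(\theta))=\infty$, which completes the proof.

\section{Further comments and questions}\label{s6}

The affine invariance used in \S\ref{s5} extends Theorems \ref{t1} and \ref{t2} to every parabola defined over $\mathbb{Q}$. We also note that the zero-free half-plane for Dirichlet $L$-functions in the recent preprint \cite{OAI} would allow $R(q)$ to be replaced by $q^\varepsilon$ in \eqref{e8}. We have made no use of that result.

Theorem \ref{t3} is false at $s=\frac12$, because rational points off the parabola begin to matter there. To see this, let $Q_k=\exp(k^8)$. Put $\psi(q)=9/q$ if $q$ is a sum of two coprime squares and lies in one of the intervals $[Q_k,k^2Q_k]$, and put $\psi(q)=0$ otherwise. Every divisor of such a $q$ is a sum of two squares. By Landau's theorem there are $O(X/\sqrt{\log X})$ sums of two squares up to $X$. Hence both \eqref{e1}, with $s=\frac12$, and $\sum\phi(n)\rho(n)^{1/2}$ are
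$$
\ll\sum_kk^2(\log Q_k)^{-1/2}<\infty.
$$

Now let $u/v$ and $u'/v'$ be consecutive convergents of an irrational $x\in[0,1]$, beginning with $1/0$ and $0/1$. The triple
$$
(q,a,b)=(v^2+v'^2,\ uv+u'v',\ u^2+u'^2)
$$
satisfies $qb-a^2=1$, $0\le a\le q$ and $|qx-a|<2$. If none of these $q$ lies in $[Q_k,k^2Q_k]$, then there are consecutive convergents with $v<\sqrt{Q_k}$ and $v'>k\sqrt{Q_k/2}$. The set of such $x$ has measure $O(1/k)$. Thus almost every $x\in[0,1]$ satisfies $|x-a/q|<2/q$ for infinitely many triples with $qb-a^2=1$, $0\le a\le q$ and $\psi(q)>0$. By the mass transference principle \cite{BV}, the corresponding set with $4/q^2$ in place of $2/q$ has infinite $\mathcal{H}^{1/2}$-measure. That set lies in $W(\psi)$, since $|x-a/q|<4/q^2$ implies $|qx^2-b|<8/q+1/q$.

Theorem \ref{t4} falls short of the natural statement. The exponent $\frac17$ comes from estimating $\Sigma_1$ term by term, and a substantially wider range seems to require cancellation in that sum.

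\begin{qu}
Does $\sum\psi(q)^2=\infty$ always imply that almost every point of $\mathcal{P}$ lies in $\mathscr{S}_2(\psi)$?
\end{qu}

Our convergence results rely on the arithmetic of conics, and they leave the following questions unanswered.

\begin{qu}
Does Theorem \ref{t1}{\upshape(i)} hold, in the whole range $s>\frac23$, for every smooth planar curve with non-vanishing curvature?
\end{qu}

\begin{qu}
Does the first assertion of Theorem \ref{t5} hold for the hyperbola $xy=1$? For this curve the argument of \S\ref{s5} loses a factor $\log q$.
\end{qu}

\begin{thebibliography}{99}

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Diophantine approximation on planar curves and the distribution of rational points}, with an appendix by R. C. Vaughan, Ann. of Math. (2) \textbf{166} (2007), 367--426.

\bibitem{BVVZ} V. Beresnevich, R. C. Vaughan, S. Velani and E. Zorin, \emph{Diophantine approximation on manifolds and the distribution of rational points: contributions to the convergence theory}, Int. Math. Res. Not. (2017); arXiv:1506.09049.

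\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{CY} S. Chow and H. Yu, \emph{Moment transference principles and multiplicative diophantine approximation on hypersurfaces}, preprint, 2024.

\bibitem{Ga} P. X. Gallagher, \emph{Metric simultaneous diophantine approximation II}, Mathematika \textbf{12} (1965), 123--127.

\bibitem{GK} M. Gravgaard and S. Kristensen, \emph{Quantitative Khintchine on the parabola with non-monotonic approximation functions}, arXiv:2608.04878.

\bibitem{Ha} G. Harman, \emph{Metric number theory}, Oxford University Press, 1998.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{Hu} J.-J. Huang, \emph{Diophantine approximation on the parabola with non-monotonic approximation functions}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020); arXiv:1802.00525.

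\bibitem{HL} J.-J. Huang and H. Li, \emph{On two lattice points problems about the parabola}, Int. J. Number Theory \textbf{16} (2020); arXiv:1902.06047.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) \textbf{192} (2020), 251--307.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{PZ} V. Pavlenkov and E. Zorin, \emph{Inhomogeneous Diophantine approximation on $M_0$-sets}, arXiv:2401.08849.

\bibitem{PVZZ} A. Pollington, S. Velani, A. Zafeiropoulos and E. Zorin, \emph{Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators}, Int. Math. Res. Not. (2022).

\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Si} D. Simmons, \emph{Some manifolds of Khinchin type for convergence}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018); arXiv:1602.01727.

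\bibitem{VV} R. C. Vaughan and S. Velani, \emph{Diophantine approximation on planar curves: the convergence theory}, Invent. Math. \textbf{166} (2006), 103--124.

\end{thebibliography}

\end{document}
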